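\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\numberwithin{equation}{section}
\title[Smooth duals and multilinear forms]{Smooth duals and multilinear forms for mod \(p\) representations of \(\GL_2\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
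Let \(F\) be a \(p\)-adic field. Liu, Wang and Yang proved that invariant
multilinear forms on smooth mod \(p\) representations of \(\GL_2(F)\) vanish as
soon as one of the representations is irreducible, has infinite dimension and
has a central character. We give a short self-contained proof, which does not
need the central character. It studies a single matrix coefficient by row and
column operations, and uses neither Serre weights nor the results of Barthel and
Livn\'e. The restriction theorem on which the original proof rests is recovered
as an application.
\end{abstract}
\maketitle

\section{Introduction}

Fix a prime \(p\) and a finite extension \(F/\mathbb Q_p\), and put
\(G=\GL_2(F)\) and \(\FF=\overline{\mathbb F}_p\). Over the complex numbers,
three irreducible admissible representations of \(G\) carry at most one invariant
trilinear form up to scalars, and Prasad \cite{Prasad} determined when there is
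one.

With coefficients in \(\FF\), such forms disappear. Fan \cite[Corollary~1.4]{Fan}
showed this for \(F=\mathbb Q_p\), and Liu, Wang and Yang
\cite[Theorem~1.1]{LWY} for every \(F\). The proof in \cite{LWY} uses the work of
Barthel and Livn\'e \cite{BL94} to present an irreducible representation as a
quotient of a twist of \(\ind_{KZ}^G\sigma/(\Phi-\lambda)\). It then restricts to
the units of a ramified quadratic extension and computes the Hecke operator
\(\Phi\) on each summand of a Mackey decomposition. Wang and Yang \cite{WY} have
since treated the other maximal tori in the same way.

The purpose of this note is to give a direct proof of the following theorem.

\begin{theorem}\label{thm:main}
Let \(\pi_1,\ldots,\pi_n\), with \(n\ge1\), be smooth \(\FF\)-representations of
\(G\), one of which is irreducible and of infinite dimension. Then
\[
 \Hom_G(\pi_1\otimes_\FF\cdots\otimes_\FF\pi_n,\FF)=0.
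\]
\end{theorem}

This is \cite[Theorem~1.1]{LWY} without the assumption that the irreducible
factor has a central character. That assumption is not automatic: it can fail
whenever \(p>7\) and \(F\ne\mathbb Q_p\) \cite[Theorem~1.1]{LeSingh}.

\medskip
\noindent
\textbf{The smooth dual.}
A linear form on a representation of \(G\) is \emph{smooth} if it is invariant
under some open subgroup. Our main step is the following statement.

\begin{theorem}\label{thm:dual}
An irreducible smooth \(\FF\)-representation of \(G\) of infinite dimension has no
nonzero smooth linear form.
\end{theorem}

For \emph{admissible} representations of any reductive group, this is due to
Kohlhaase \cite[Proposition~3.9]{Kohlhaase}; Abe, Henniart and Vign\'eras
\cite[Theorem~6.4]{AHV} extended it to local fields of characteristic \(p\).
These results do not suffice for \cite[Theorem~1.1]{LWY}, which allows
nonadmissible representations. For representations with a central character,
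Theorem~\ref{thm:dual} follows from \cite[Corollary~2.10]{LWY}. We also recall
that case being attributed to unpublished work of Livn\'e, but have no reference
for this. We use none of these results.

The idea of the proof is as follows. Let \(U=\sum_x\mat{\varpi}{x}{0}{1}\), where
\(\varpi\) is a uniformizer and \(x\) runs over representatives of the residue
field. If \(\pi\) has a nonzero smooth form, then it has a nonzero matrix
coefficient \(f(g)=\ell(gv)\) which vanishes unless the top left entry of \(g\)
is a largest entry. This forces \(f(gU)=f(U^\top g)\), so that \(v\mapsto Uv\)
extends to an automorphism of \(\pi\). Hence \(v\in U^m\pi\) for all \(m\). But in
characteristic \(p\), a smooth form kills \(U^m\pi\) for large \(m\).

The operator \(U\) is a standard tool; see \cite{BL94,Paskunas,Hu}. Our use of
transposition is a variant of Gelfand's trick. The fact that a Hecke operator
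acts on invariant forms by a shift also underlies \cite[Lemma~2.6]{LWY}.

\medskip
\noindent
\textbf{Multilinear forms.}
Theorem~\ref{thm:main} follows from Theorem~\ref{thm:dual} by fixing a vector in
all factors but one. This argument is Dospinescu's \cite[Remark~3.4]{LWY}. He
applies it to open subgroups of a torus, and we apply it to open subgroups
of~\(G\).

\bigskip

We prove Theorem~\ref{thm:dual} in \S\ref{sec:dual} and Theorem~\ref{thm:main} in
\S\ref{sec:multilinear}. In \S\ref{sec:restriction}, which is not needed for
either theorem, we recover the restriction results
\cite[Theorem~1.2 and Corollary~1.3]{LWY}.

\section{Smooth linear forms}\label{sec:dual}

Let \(\cO\) be the ring of integers of \(F\), \(\varpi\) a uniformizer and
\(|\cdot|\) the absolute value. Let \(S\subset\cO\) be a set of representatives of
\(\cO/\varpi\cO\) containing \(0\). Its cardinality \(q\) is zero in \(\FF\). Put
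\[
 n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
 t=\begin{pmatrix}\varpi&0\\0&1\end{pmatrix},\quad
 \Pi=\begin{pmatrix}0&1\\\varpi&0\end{pmatrix},\quad
 U=\sum_{x\in S}n(x)t\in\FF[G].
\]
We write \(\top\) for transposition, extended linearly to \(\FF[G]\). Let
\(N=n(\cO)\), let \(K=\GL_2(\cO)\), let \(K_1=1+\varpi M_2(\cO)\), and let
\(I=NK_1\) be the pro-\(p\) Iwahori subgroup. Recall that \(\Pi\) normalizes
\(I\), that \(K\) and \(\Pi\) generate \(G\), and that the conjugates of \(N\)
generate \(\SL_2(F)\). Recall also that a nonzero smooth \(\FF\)-representation of
a pro-\(p\) group has a nonzero fixed vector.

Let \(V\) be a smooth \(\FF\)-representation of \(G\). We denote by \(V^\vee\) the
space of smooth linear forms on \(V\), and we let \(G\) act on it by
\(g\ell=\ell\circ g^\top\). This is again a smooth representation.

\begin{lemma}\label{lem:kill}
Each \(\ell\in V^\vee\) vanishes on \(U^mV\) for large \(m\).
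\end{lemma}
\begin{proof}
Choose \(m\ge0\) such that \(\ell\) is invariant under \(n(\varpi^m\cO)\). For
\(w\in V\) we have
\[
 \ell(U^{m+1}w)=\sum_{x_0,\ldots,x_m\in S}
 \ell\bigl(n(x_0+x_1\varpi+\cdots+x_m\varpi^m)\,t^{m+1}w\bigr).
\]
The summand does not depend on \(x_m\), so the sum is a multiple of \(q=0\).
\end{proof}

\subsection{The matrix coefficient}

For a representation \(W\) of \(N\), let \(W(N)\) be the span of the vectors
\(hw-w\) with \(h\in N\) and \(w\in W\). Put \(V^\circ=V^I\cap V(N)\).

\begin{lemma}\label{lem:vector}
If \(V^\circ=0\), then \(\SL_2(F)\) acts trivially on \(V^I\).
\end{lemma}
\begin{proof}
Let \(W=V^{K_1}\). An \(N\)-fixed vector of \(W(N)\) lies in \(V^\circ\), so
\(W(N)=0\). Thus \(W=V^I\). This space is stable under \(K\) and \(\Pi\), hence
under \(G\). As \(N\) acts trivially on it, so do all conjugates of \(N\).
\end{proof}

Let \(D\) be the set of matrices \(\mat{a}{0}{0}{d}\in G\) with \(|a|\ge|d|\), and
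let
\[
 C=N^\top DN=
 \left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in G:\ |a|\ge|b|,|c|,|d|\right\}.
\]
Note that \(C^\top=C\) and \(Ct^{-1}\subset C\).

\begin{lemma}\label{lem:support}
Let \(v\in V^\circ\) and \(\ell\in(V^\vee)^\circ\). The function \(f(g)=\ell(gv)\)
is left \(I^\top\)-invariant, right \(I\)-invariant, and zero outside \(C\).
\end{lemma}
\begin{proof}
The invariance is clear. Every \(N\)-invariant form kills \(v\), and \(\ell\)
kills every \(N^\top\)-fixed vector. Therefore
\begin{equation}\label{eq:vanish}
 f(g)=0\qquad\text{if}\quad gNg^{-1}\subset I^\top
 \quad\text{or}\quad g^{-1}N^\top g\subset I.
\end{equation}
Without changing \(f(g)\), we may add an \(\cO\)-multiple of the first row of
\(g\) to the second row, or a \(\varpi\cO\)-multiple of the second row to the
first. The same holds for columns. Let \(g=\mat abcd\notin C\), and use a largest
entry as a pivot.

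If \(b\) or \(c\) is a largest entry, we can clear \(a\) and \(d\). This gives a
matrix \(\mat{0}{b'}{c'}{0}\), which satisfies the first condition of
\eqref{eq:vanish} if \(|c'|\le|b'|\), and the second if \(|b'|\le|c'|\).
Otherwise \(|d|>|a|,|b|,|c|\), and we can clear \(b\) and \(c\). This gives
\(\mat{a'}{0}{0}{d}\) with \(|a'|<|d|\), which satisfies the first condition.
\end{proof}

\begin{lemma}\label{lem:commute}
Let \(f\colon G\to\FF\) be left \(N^\top\)-invariant, right \(N\)-invariant, and
zero outside \(C\). Extend \(f\) linearly to \(\FF[G]\). Then
\[
 f(\delta U)=f(\delta t)\quad(\delta\in D),\qquad
 f(gU)=f(U^\top g)\quad(g\in G).
\]
\end{lemma}
\begin{proof}
Let \(\delta=\mat a00d\in D\). The first row of \(\delta n(x)t\) is
\((\varpi a,xa)\), so this matrix is outside \(C\) when \(x\) is a unit. This
gives the first identity.

Since \(N\) permutes the cosets \(n(x)tN\), the function \(g\mapsto f(gU)\) is
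right \(N\)-invariant. It is also left \(N^\top\)-invariant. It vanishes outside
\(C\), because \(gn(x)t\in C\) implies \(g\in Ct^{-1}N\subset C\). Hence
\[
 f(gU)=
 \begin{cases}
 f(\delta t),&g\in N^\top\delta N,\ \delta\in D,\\
 0,&g\notin C.
 \end{cases}
\]
The function \(g\mapsto f(g^\top)\) satisfies the same hypotheses as \(f\) and
agrees with \(f\) on diagonal matrices. Applying the formula to it at \(g^\top\),
we find the same value for \(f(U^\top g)\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dual}}

Let \(\pi\) be irreducible of infinite dimension, and suppose that
\(\pi^\vee\ne0\).

The group \(\SL_2(F)\) acts nontrivially on \(\pi\). Otherwise \(\pi\) would be an
irreducible smooth representation of \(F^\times\), necessarily trivial on the
pro-\(p\) group \(1+\varpi\cO\). It would then be one-dimensional by the
Nullstellensatz, as \(F^\times/(1+\varpi\cO)\) is finitely generated. Since
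\(\SL_2(F)\) is normal and \(\pi\) is irreducible, \(\pi\) has no nonzero
\(\SL_2(F)\)-invariant vector or linear form. So Lemma~\ref{lem:vector} provides
nonzero elements \(v\in\pi^\circ\) and \(\ell\in(\pi^\vee)^\circ\).
Lemmas~\ref{lem:support} and~\ref{lem:commute} apply to \(f(g)=\ell(gv)\). As
\(v\) generates \(\pi\), we have \(f\ne0\), so \(f(\delta)\ne0\) for some
\(\delta\in D\).

Let \(A\in\FF[G]\) satisfy \(Av=0\). For every \(g\in G\),
\[
 \ell(gAUv)=f(gAU)=f(U^\top gA)=\ell(U^\top gAv)=0.
\]
Thus \(AUv\) generates a subrepresentation of \(\pi\) contained in \(\ker\ell\),
and so \(AUv=0\). It follows that
\[
 \varphi\colon\pi\longrightarrow\pi,\qquad Av\longmapsto AUv
 \qquad(A\in\FF[G])
\]
is a well-defined \(G\)-endomorphism. It is nonzero, because \(\delta t^{-1}\in D\)
and hence \(\ell(\delta t^{-1}Uv)=f(\delta)\ne0\). As \(\pi\) is irreducible,
\(\varphi\) is bijective.

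Now \(\varphi\) commutes with \(U\), so \(\varphi^mv=U^mv\) and
\(v=U^m\varphi^{-m}v\in U^m\pi\) for every \(m\). By Lemma~\ref{lem:kill}, the
smooth form \(\ell\circ\delta\) kills \(v\). This contradicts
\(f(\delta)\ne0\).\qed

\section{Application to multilinear forms}\label{sec:multilinear}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may take \(\pi_1\) to be the irreducible factor of infinite dimension. Let
\(\mu\) be an invariant form on the tensor product, and let \(v_i\in\pi_i\) for
\(2\le i\le n\). The form
\(v\mapsto\mu(v\otimes v_2\otimes\cdots\otimes v_n)\) on \(\pi_1\) is invariant
under the common stabilizer of \(v_2,\ldots,v_n\), which is open. It is zero by
Theorem~\ref{thm:dual}. So \(\mu\) kills all pure tensors.
\end{proof}

\begin{remark}
The proofs of Theorems~\ref{thm:main} and~\ref{thm:dual} apply to any
nonarchimedean local field of residue characteristic \(p\) and any coefficient
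field of characteristic \(p\). The only change is that the Nullstellensatz then
gives finite dimension in place of dimension one.
\end{remark}

\section{Application to the unit group of a quadratic extension}
\label{sec:restriction}

Let \(L/F\) be a ramified quadratic extension, with a uniformizer \(\varpi_L\)
satisfying \(\varpi_L^2=\tau\varpi_L+u\varpi\), where \(\tau\in\varpi\cO\) and
\(u\in\cO^\times\). As in \cite{LWY}, identify \(a+b\varpi_L\) with
\(\mat{a}{b}{u\varpi b}{a+\tau b}\). Fix a smooth character
\(\eta\colon\cO_L^\times\to\FF^\times\).

\begin{lemma}\label{lem:torus}
If \(V\) is generated by a vector \(v\in V^I\), then every
\(\ell\in\Hom_{\cO_L^\times}(V,\eta)\) is \(I\)-invariant.
\end{lemma}
\begin{proof}
The form \(\ell\) is invariant under the pro-\(p\) group
\(P=1+\varpi_L\cO_L\subset I\). For \(j=1,2\), the \(j\)-th columns of the
elements of \(P\) exhaust those of the elements of \(I\). So \(I=PJ_j\), where
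\(J_j\) is the stabilizer in \(I\) of the \(j\)-th standard basis vector. If \(w\)
is a monomial matrix, then \(wIw^{-1}\) contains \(J_1\) or \(J_2\). Hence
\(Iwv=Pwv\), and \(\ell\) is constant on this orbit. By the Bruhat decomposition
\(G=\bigcup_wIwI\), these orbits span \(V\).
\end{proof}

Combining this with Theorem~\ref{thm:dual} gives \cite[Corollary~1.3]{LWY}, again
with no central character.

\begin{corollary}
We have \(\Hom_{\cO_L^\times}(\pi,\eta)=0\) for every irreducible smooth
representation \(\pi\) of \(G\) of infinite dimension.\qed
\end{corollary}

Finally, let \(Z\) be the center of \(G\), and let \(\sigma\) be an irreducible
smooth representation of \(KZ\) on which \(\varpi\) acts trivially. The space
\(\sigma^I\) is a line \cite[Lemma~2]{BL94}; let \(e\) span it, viewed inside
\(\ind_{KZ}^G\sigma\). The Hecke operator \(\Phi\) of \cite[\S3]{BL94} is the
\(G\)-endomorphism of \(\ind_{KZ}^G\sigma\) given by
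\begin{equation}\label{eq:hecke}
 \Phi e=Ue\quad\text{if }\dim\sigma>1,\qquad
 \Phi e=Ue+t^{-1}e\quad\text{if }\dim\sigma=1.
\end{equation}

\begin{theorem}[{\cite[Theorem~1.2]{LWY}}]
Let \(\lambda\in\FF\) and \(V=\ind_{KZ}^G\sigma/(\Phi-\lambda)\). The space
\(\Hom_{\cO_L^\times}(V,\eta)\) is a line if \(\dim\sigma=1\), \(\lambda^2=1\) and
\(\eta=\sigma|_{\cO_L^\times}\). In all other cases it is zero.
\end{theorem}
\begin{proof}
Let \(v\) be the image of \(e\). Put \(v'=v\) if \(\dim\sigma>1\), and \(v'=Uv\)
if \(\dim\sigma=1\). We claim that
\[
 v'\in V^\circ,\qquad Uv'=\lambda v',\qquad V=\FF v+\FF[G]v'.
\]
If \(\dim\sigma>1\), then \(\sigma(N)\) is nonzero and so contains \(\sigma^I\),
and the claim follows from \eqref{eq:hecke}. If \(\dim\sigma=1\), then
\(v'=\sum_{x\in S}(n(x)-1)tv\in V(N)\) and \(v'=\lambda v-t^{-1}v\). Here
\(t^{-1}v\) is a multiple of \(\Pi^{-1}v\), hence \(I\)-fixed, and
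\(Ut^{-1}v=qv=0\). The claim follows, since \(K\) and \(t\) generate \(G\).

Let \(\ell\in(V^\vee)^\circ\) and \(f(g)=\ell(gv')\). If \(\lambda=0\), then
Lemmas~\ref{lem:support} and~\ref{lem:commute} give
\(f(\delta)=f(\delta t^{-1}U)=0\) for \(\delta\in D\), so \(f=0\). If
\(\lambda\ne0\), then \(f=0\) by Lemma~\ref{lem:kill}. When \(\dim\sigma=1\),
the form \(\ell\) also kills the \(N^\top\)-fixed vector \(v\). Thus
\((V^\vee)^\circ=0\). By Lemmas~\ref{lem:vector} and~\ref{lem:torus}, and since
\(I^\top\) is conjugate to \(I\), every element of
\(\Hom_{\cO_L^\times}(V,\eta)\) factors through the coinvariants
\(V_{\SL_2(F)}\).

The image of \(v'\) in \(V_{\SL_2(F)}\) is zero. So this space vanishes if
\(\dim\sigma>1\). If \(\dim\sigma=1\), it is spanned by the image of \(v\), on
which \(K\) acts by \(\sigma\) and \(t^{-1}\) by \(\lambda\). As
\(t^2\in\varpi\SL_2(F)\) acts trivially, the space vanishes unless
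\(\lambda^2=1\). If \(\lambda^2=1\), it is nonzero: by \eqref{eq:hecke} and
Frobenius reciprocity, the character \(\chi\circ\det\) extending \(\sigma\) with
\(\chi(\varpi)=\lambda\) is a quotient of \(V\).
\end{proof}

\end{document}
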